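\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\PG}{\mathsf{PG}}
\newcommand{\DDF}{\mathsf{DDF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\covM}{\mathrm{cov}(\mathcal{M})}
\newcommand{\nonM}{\mathrm{non}(\mathcal{M})}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\baire}{{}^\omega\omega}
\newcommand{\cantor}{{}^\omega 2}
\newcommand{\seq}{{}^{<\omega}\omega}

\title{Sharp bounds for Polish space partition principles}
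\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Polish grid principle $\PG_d$ of Lambie-Hanson and Zucker asks for monochromatic products of somewhere dense sets in finite colorings of $d$-fold products of perfect Polish spaces. They left open whether $\PG_2$ is a theorem of $\ZFC$. We show that it is not: for every $d\geq 2$, $\PG_d$ implies $\covM\geq\aleph_d$, and this bound is optimal. In the plane, five colors always admit a monochromatic grid, while under $\CH$ six need not. We also determine the least value of the continuum consistent with the weaker principle $\DDF_d$, and we reduce the number of Cohen reals needed to force both principles.
\end{abstract}

\maketitle

\section{Introduction}

Harrington's proof of the Halpern-L\"auchli theorem \cite{hl} works with many Cohen-generic branches through a product of trees (see \cite{tf}). Lambie-Hanson and Zucker \cite{lhz} extracted from that proof a family of statements about arbitrary colorings of products of Polish spaces. Each of these statements quickly implies the Halpern-L\"auchli theorem in the corresponding dimension.

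\begin{definition}[\cite{lhz}]
Let $X_0,\ldots,X_{d-1}$ be perfect Polish spaces. A product $\prod_{i<d}Y_i$ in which each $Y_i$ is a somewhere dense subset of $X_i$ is called a \emph{somewhere dense grid}. For a cardinal $r$, the principle $\PG_d(r)$ says that, whatever the spaces, every $c\colon\prod_{i<d}X_i\to r$ is constant on a somewhere dense grid. We write $\PG_d$ for the assertion that $\PG_d(r)$ holds for all finite $r$.
\end{definition}

A weakening $\DDF_d$ of $\PG_d$, which goes back to Zucker \cite{hl2d}, is recalled in Section~\ref{Sec:prelim}. The main theorem of \cite{lhz} states that, for $d\geq 2$, $\DDF_d$ implies $2^{\aleph_0}\geq\aleph_{d-1}$, that $\PG_d(\aleph_0)$ implies $2^{\aleph_0}\geq\aleph_d$, and that $(\beth_{d-1})^+$ Cohen reals force $\PG_d(\aleph_0)$. For each of $\PG_d$ and $\DDF_d$, this leaves two candidates, $\aleph_{d-1}$ and $\aleph_d$, for the least possible value of the continuum. In particular, it leaves open whether $\PG_2$ is provable in $\ZFC$.

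We close both gaps. We also replace the continuum by the covering number $\covM\leq 2^{\aleph_0}$ of the meager ideal in the lower bounds, and we remove the iterated exponential from the forcing theorem.

\begin{thma}
Let $2\leq d<\omega$.
\begin{enumerate}
\item If $\PG_d(3\cdot d!)$ holds, then $\covM\geq\aleph_d$.
\item If $\DDF_d$ holds, even just for $2$-colorings, then $\covM\geq\aleph_{d-1}$.
\item Over any model of $\ZFC$, adding at least $\aleph_{d-1}$ Cohen reals forces $\DDF_d$.
\item Over any model of $\ZFC$, adding at least $(2^{\aleph_0})^{+(d-1)}$ Cohen reals forces $\PG_d(\aleph_0)$.
\end{enumerate}
\end{thma}

Thus the least value of the continuum consistent with $\PG_d$ is $\aleph_d$, and for $\DDF_d$ it is $\aleph_{d-1}$. In the Cohen extensions of a model of $\CH$, the theorem decides all of these principles (Corollary~\ref{Cor:cohen}). No lower bound on the continuum implies even $\PG_2$, since $\covM=\aleph_1$ in the random model.

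In dimension two we can say more. It is shown in \cite{lhz} that $\DDF_2$ and $\PG_2(2)$ are theorems of $\ZFC$. We find the exact number of colors at which provability stops.

\begin{thmb}
\leavevmode
\begin{enumerate}
\item $\PG_2(5)$ is a theorem of $\ZFC$, whereas $\PG_2(6)$ fails under $\CH$.
\item If $\nonM<\covM$, then $\PG_2$ holds. Consequently, if $\nonM=\aleph_1$, then $\PG_2$, $\PG_2(6)$ and $\covM>\aleph_1$ are equivalent.
\end{enumerate}
\end{thmb}

The failure of $\PG_2$ contrasts with the solution of Galvin's problem on copies of $\bb Q$ in finite colorings of $[\bb R]^2$. Raghavan and Todor\v{c}evi\'c \cite{rt} solved that problem positively from large cardinals, and Inamdar \cite{inamdar} later did so in $\ZFC$. Lambie-Hanson and Zucker raised the possibility that large cardinals also imply $\PG_2$. Since $\CH$ can be forced by a small forcing, Theorem~B rules this out for the usual large cardinal axioms.

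The main new ingredient is a coloring of pairs of points of the circle. A weighted version of Todor\v{c}evi\'c's walks on countable ordinals \cite{walks} attaches an integer $N$ to a pair $(x,y)$, and the color is read off from the positions of $Nx$ and $Ny$. On a grid, $N$ eventually splits as a term depending on $x$ plus a term depending on $y$. If the grid is monochromatic, then varying $x$ bounds the second term, after which varying $y$ bounds the first. But the first term tends to infinity. The idea of bounding an integer by varying a real comes from \cite[Proposition~4.3]{lhz}, where it costs an additional dimension.

Section~\ref{Sec:prelim} fixes notation. Section~\ref{Sec:two} contains the positive parts of Theorem~B. In Section~\ref{Sec:failure} we prove clauses 1 and 2 of Theorem~A, which complete Theorem~B, and show that Martin's Axiom refutes $\DDF_3$. Clauses 3 and 4 are proved in Section~\ref{Sec:forcing}. Section~\ref{Sec:questions} records what we have not been able to decide.

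\medskip

Closely related forcing results are due to Stefanovi\'c. He obtained all of the principles $\DDF_d$ by adding $\beth_\omega$ Cohen reals \cite{stef1}, and he extended the consistency of the grid principles to uncountable sets of colors \cite{stef2}. By Theorem~A, $\aleph_\omega$ Cohen reals suffice for the first of these results.

\section{Preliminaries}\label{Sec:prelim}

\subsection{Notation}

A set is \emph{dense in} an open set $U$ if it meets every non-empty open subset of $U$. The cardinal $\nonM$ is the least size of a non-meager set, and $\covM$ is the least number of meager sets needed to cover the space. Both are the same for all perfect Polish spaces. The analogue of $\covM$ for null sets is $\covN$. We refer to \cite{bj} for the values of these cardinals in the standard models. The $n^{\mathrm{th}}$ successor of a cardinal $\mu$ is $\mu^{+n}$, and $[t]$ is the basic open subset of $\baire$ or $\cantor$ determined by a finite sequence $t$.

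Let $X$ be a perfect Polish space and $\kappa$ an infinite cardinal. A \emph{$\kappa$-ranking} of $Y\subseteq X$ is a map $\pi\colon Y\to\kappa$ whose fibers are nowhere dense in $X$. The whole space has a $\kappa$-ranking if and only if $\covM\leq\kappa$.

\subsection{Dense-by-dense filters}

\begin{definition}[\cite{hl2d,lhz}]
Let $U_i$ be a non-empty open subset of a perfect Polish space $X_i$ for each $i$. A subset of $U_0$ is \emph{DDF} in $U_0$ if it is dense in $U_0$. For $d\geq1$, a set $Z\subseteq\prod_{i\leq d}U_i$ is \emph{DDF} in this product if
\begin{itemize}
\item its projection $Z'$ to $\prod_{i<d}U_i$ is DDF there; and
\item for each finite non-empty $F\subseteq Z'$, the set $\{y: F\times\{y\}\subseteq Z\}$ is dense in $U_d$.
\end{itemize}
A set is \emph{somewhere-DDF} if it is DDF in some such product of open sets. The principle $\DDF_d$ says that each finite coloring of a product of $d$ perfect Polish spaces is constant on a somewhere-DDF set.
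\end{definition}

Every perfect Polish space has a dense subspace homeomorphic to $\baire$. Hence, to prove $\PG_d(r)$ or $\DDF_d$, it is enough to consider colorings of $(\baire)^d$. We will use the following form of \cite[Proposition~3.5]{lhz}.

\begin{lemma}\label{Lem:finite}
Let $Z$ be DDF in $\prod_{i<d}U_i$. For $i<d$, let $\mc F_i$ be a family of finite non-empty sets such that every dense subset of $U_i$ contains a member of $\mc F_i$. Then there are $F_i\in\mc F_i$ with $\prod_{i<d}F_i\subseteq Z$.
\end{lemma}

\begin{proof}
This is clear for $d=1$. For $d>1$, apply the induction hypothesis to the projection of $Z$ to obtain $F_0,\ldots,F_{d-2}$. Then choose $F_{d-1}$ inside the dense set $\{y: F_0\times\cdots\times F_{d-2}\times\{y\}\subseteq Z\}$.
\end{proof}

\section{Positive results in dimension two}\label{Sec:two}

The arguments of this section refine those of \cite[Propositions~3.6 and~3.7]{lhz}. We first pass to a rectangle on which the set of relevant colors cannot be reduced, in the spirit of the saturated pairs of \cite{rt}.

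Fix perfect Polish spaces $X_0,X_1$ and a coloring $c\colon X_0\times X_1\to r$ with $r<\omega$. Write $N_j(x)=\{y: c(x,y)=j\}$ and $N^j(y)=\{x: c(x,y)=j\}$. For $i<2$, fix a proper $\sigma$-ideal $\mc I_i$ on $X_i$ containing the meager sets. The words \emph{positive} and \emph{almost every} refer to these ideals.

Call a set \emph{full} in a non-empty open set $U$ if it has positive intersection with every non-empty open subset of $U$. Every positive set $A$ is full somewhere. Indeed, remove from $A$ all basic open sets in which it is not positive. What remains is positive, hence dense in some $U$, and $A$ is full in $U$.

For positive $A\subseteq X_0$ and $B\subseteq X_1$, put
\begin{align*}
L(A,B)&=\{j<r: B\cap N_j(x)\text{ is positive for a positive set of }x\in A\},\\
R(A,B)&=\{j<r: A\cap N^j(y)\text{ is positive for a positive set of }y\in B\}.
\end{align*}
These finite sets are non-empty, and they can only shrink when $A$ and $B$ do. Any pair of positive sets can therefore be shrunk to a pair $(A,B)$ with the following properties:
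\begin{itemize}
\item $L=L(A,B)$ and $R=R(A,B)$ do not change when $A$ and $B$ are replaced by positive subsets;
\item $A$ is full in an open set $U\supseteq A$, and $B$ is full in an open set $V\supseteq B$.
\end{itemize}
We call such a pair \emph{stable}, and we let $\langle U_n:n<\omega\rangle$ and $\langle V_n:n<\omega\rangle$ list bases of non-empty open sets for $U$ and $V$.

\begin{lemma}\label{Lem:stable}
Let $(A,B)$ be stable.
\begin{enumerate}
\item For almost every $x\in A$, we have $c(x,y)\in L$ for almost every $y\in B$.
\item If $j\in L$ and $B'\subseteq B$ is full in $V$, then $B'\cap N_j(x)$ is full in $V$ for almost every $x\in A$. The symmetric statement holds for $j\in R$.
\item If $L\cap R\neq\emptyset$, then $c$ is constant on a somewhere dense grid.
\end{enumerate}
\end{lemma}

\begin{proof}
Clause 1 follows from the definition of $L$. If clause 2 fails, then for some $n$ the set $A'=\{x\in A: B'\cap V_n\cap N_j(x)\in\mc I_1\}$ is positive. Then $j\notin L(A',B'\cap V_n)$, contrary to stability.

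For clause 3, fix $j\in L\cap R$ and let $A_0=A$ and $B_0=B$. Suppose that $A_n$ and $B_n$ are full in $U$ and $V$, respectively. By clause 2, we can choose $x_n\in A_n\cap U_n$ so that $B_{n+1}=B_n\cap N_j(x_n)$ is full in $V$. We can then choose $y_n\in B_{n+1}\cap V_n$ so that $A_{n+1}=A_n\cap N^j(y_n)$ is full in $U$. This ensures that $c(x_m,y_n)=j$ for all $m,n<\omega$.
\end{proof}

\begin{theorem}\label{Thm:five}
$\PG_2(5)$ holds.
\end{theorem}

\begin{proof}
Let $r=5$, let both ideals be the meager ideal, and fix a stable pair $(A,B)$. By Lemma~\ref{Lem:stable}(3), we may assume that $L\cap R=\emptyset$, and then by symmetry that $|L|\leq2$. After removing a meager set from $A$, we may also assume that the conclusion of Lemma~\ref{Lem:stable}(1) holds for every $x\in A$.

Fix $j\in L$. Using Lemma~\ref{Lem:stable}(2), recursively choose $x_n\in A\cap U_n$ so that $B\cap\bigcap_{k\leq n}N_j(x_k)$ is full in $V$, and put $D=\{x_n:n<\omega\}$. Since $D$ is countable, we can remove a meager set from $B$ to arrange that $c[D\times B]\subseteq L$. It remains true that $B\cap\bigcap_{x\in F}N_j(x)$ is full in $V$ for every finite $F\subseteq D$.

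We try to build a grid of color $j$ inside $D\times B$. Let $D_0=D$. Given $D_n\subseteq D$ dense in $U$, choose $a_n\in D_n\cap U_n$, and consider the non-meager set
\[
E=B\cap V_n\cap\bigcap_{k\leq n}N_j(a_k).
\]
If possible, choose $b_n\in E$ so that $D_{n+1}=D_n\cap N^j(b_n)$ is dense in $U$. If this succeeds for every $n$, then $\{a_n:n<\omega\}\times\{b_n:n<\omega\}$ is a somewhere dense grid of color $j$.

Suppose that it fails at stage $n$. For every $y\in E$ there is then some $k$ with $D_n\cap U_k\cap N^j(y)=\emptyset$, and a single $k$ works for all $y$ in a non-meager set $E'\subseteq E$. On the somewhere dense grid $(D_n\cap U_k)\times E'$, the coloring takes values in $L\setminus\{j\}$, which has at most one element.
\end{proof}

\begin{theorem}\label{Thm:noncov}
If $\nonM<\covM$, then $\PG_2$ holds.
\end{theorem}

\begin{proof}
Let $\kappa=\nonM$. Take $\mc I_0$ to be the meager ideal and $\mc I_1$ to be the ideal of sets covered by $\kappa$ meager sets. The latter is proper because $\kappa<\covM$. Starting from a non-meager subset of $X_0$ of size $\kappa$, we find a stable pair $(A,B)$ with $|A|=\kappa$. As before, we may assume that the conclusion of Lemma~\ref{Lem:stable}(1) holds for every $x\in A$. Since $\mc I_1$ is closed under unions of size $\kappa$, there is a positive $B'\subseteq B$ with $c[A\times B']\subseteq L$. Thus $\emptyset\neq R=R(A,B')\subseteq L$, and Lemma~\ref{Lem:stable}(3) applies.
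\end{proof}

\section{Consistent failure of $\PG_d$}\label{Sec:failure}

We begin with a lemma on countable ordinals. The number of steps $\rho_2(\alpha,\beta)$ in the walk from $\beta$ to $\alpha$ (see \cite{walks}) satisfies $\rho_2(\alpha,\beta)=\rho_2(\alpha,\delta)+\rho_2(\delta,\beta)$ whenever $\delta\leq\beta$ is a limit ordinal and $\alpha<\delta$ is large enough. How large $\alpha$ must be depends on $\beta$. By giving weights to the steps, we can make it depend on $\beta$ only through the length of the walk from $\beta$ to $\delta$.

\begin{lemma}\label{Lem:walk}
There is a function $f\colon\{(\alpha,\beta):\alpha\leq\beta<\omega_1\}\to\omega$ such that, for every limit ordinal $\delta<\omega_1$ and every $m<\omega$:
\begin{enumerate}
\item $f(\alpha,\delta)\geq m$ for all sufficiently large $\alpha<\delta$;
\item there is $\lambda<\delta$ such that, whenever $\lambda<\alpha<\delta\leq\beta$ and $f(\delta,\beta)\leq m$, we have
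\[
f(\alpha,\beta)=f(\alpha,\delta)+f(\delta,\beta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_{\gamma+1}=\{\gamma\}$, and for limit $\beta<\omega_1$ let $C_\beta$ be a cofinal subset of $\beta$ of order type $\omega$. We define $f(\cdot,\beta)$ by recursion on $\beta$, maintaining the following hypothesis.
\begin{itemize}
\item[$(\ast)_\beta$] For each $\eta<\beta$ there is $k<\omega$ such that $|C_\delta\cap\eta|\leq f(\delta,\beta)+k$ for all $\delta\in(\eta,\beta]$.
\end{itemize}
Put $f(\beta,\beta)=0$. For each $\gamma\in C_\beta$, choose a natural number $w(\gamma,\beta)\geq|C_\beta\cap\gamma|$. If $\gamma$ has an immediate predecessor $\gamma^-$ in $C_\beta$, use $(\ast)_\gamma$ to take it so large that
\[
|C_\delta\cap\gamma^-|\leq f(\delta,\gamma)+w(\gamma,\beta)\quad\text{for all }\delta\in(\gamma^-,\gamma].
\]
For $\alpha<\beta$, let
\[
f(\alpha,\beta)=f(\alpha,\gamma)+w(\gamma,\beta),\quad\text{where }\gamma=\min(C_\beta\setminus\alpha).
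\]
The choice of the weights gives
\begin{equation}\label{eq:weight}
|C_\delta\cap\xi|\leq f(\delta,\beta)\quad\text{whenever }\delta<\beta\text{ and }\xi\in C_\beta\cap\delta,
\end{equation}
because $\xi\leq\gamma^-<\delta\leq\gamma$ for $\gamma=\min(C_\beta\setminus\delta)$.

To verify $(\ast)_\beta$, fix $\eta<\beta$ and let $\gamma_0=\min(C_\beta\setminus\eta)$. For $\delta\in(\eta,\gamma_0]$ we have $f(\delta,\beta)\geq f(\delta,\gamma_0)$, so $(\ast)_{\gamma_0}$ supplies a constant for these $\delta$. For $\delta\in(\gamma_0,\beta)$, the constant $0$ works by \eqref{eq:weight} with $\xi=\gamma_0$. For $\delta=\beta$, the constant $|C_\beta\cap\eta|$ works. This completes the recursion.

Clause 1 holds because $f(\alpha,\delta)\geq|C_\delta\cap\alpha|$ for $\alpha<\delta$. For clause 2, let $\lambda$ be the element of $C_\delta$ with $|C_\delta\cap\lambda|=m$, fix $\alpha\in(\lambda,\delta)$, and argue by induction on $\beta\geq\delta$. The case $\beta=\delta$ is trivial. Suppose that $\beta>\delta$ and $f(\delta,\beta)\leq m$. By \eqref{eq:weight}, every element of $C_\beta\cap\delta$ is at most $\lambda$. Hence $\gamma=\min(C_\beta\setminus\delta)$ is also equal to $\min(C_\beta\setminus\alpha)$. As $f(\delta,\gamma)\leq f(\delta,\beta)\leq m$, the induction hypothesis yields
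\begin{align*}
f(\alpha,\beta)&=f(\alpha,\gamma)+w(\gamma,\beta)\\
&=f(\alpha,\delta)+f(\delta,\gamma)+w(\gamma,\beta)=f(\alpha,\delta)+f(\delta,\beta).\qedhere
\end{align*}
\end{proof}

Our counterexamples live on the circle $\bb T=\bb R/\bb Z$. We will use repeatedly that, if $W\subseteq\bb T$ is open and non-empty, then $\{nx:x\in W\}=\bb T$ for all sufficiently large $n<\omega$. Representing points of $\bb T$ by $t\in[0,1)$, define
\[
u(t)=\lfloor 3t\rfloor\in\{0,1,2\},\qquad v(t)=1+\lfloor 2t\rfloor\in\{1,2\}.
\]

\begin{lemma}\label{Lem:three}
Let $f$ be as in Lemma~\ref{Lem:walk}, and let $\pi$ be an $\omega_1$-ranking of $Y\subseteq\bb T$. For $x,y\in Y$ with $\pi(x)\leq\pi(y)$, put $N(x,y)=f(\pi(x),\pi(y))$ and
\[
\varphi(x,y)=u\bigl(N(x,y)\,x\bigr)+v\bigl(N(x,y)\,y\bigr)\pmod 3.
\]
Then the domain of $\varphi$ contains no somewhere dense grid on which $\varphi$ is constant.
\end{lemma}

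\begin{proof}
Suppose that $A\times B$ is such a grid, with color $j$. For $\alpha\leq\omega_1$, put $A_\alpha=\{x\in A:\pi(x)<\alpha\}$, and let $\delta$ be least such that $A_\delta$ is somewhere dense. Since the fibers of $\pi$ are nowhere dense, $\delta$ is a non-zero limit ordinal. For each $y\in B$ we have $A=A_{\pi(y)+1}$, and therefore $\delta\leq\pi(y)$. Fix a non-empty open set $U$ in which $A_\delta$ is dense. By the minimality of $\delta$,
\begin{equation}\label{eq:tail}
\{x\in A:\lambda<\pi(x)<\delta\}\text{ is dense in }U\text{ for every }\lambda<\delta.
\end{equation}
For $y\in B$, let $m_y=f(\delta,\pi(y))$.

\begin{claim}
The set $\{m_y:y\in B\}$ is finite.
\end{claim}

\begin{proof}
Suppose not. For $k<6$, let $J_k$ be the open arc $(k/6,(k+1)/6)$. Shrinking $U$ six times, we find $y_0,\ldots,y_5\in B$ and a non-empty open $U'\subseteq U$ such that $m_{y_k}x\in J_k$ for all $x\in U'$ and $k<6$. Let $\lambda$ be given by Lemma~\ref{Lem:walk}(2) for $m=\max_{k<6}m_{y_k}$. By \eqref{eq:tail}, there is $x\in A\cap U'$ with $\lambda<\pi(x)<\delta$. Writing $z=f(\pi(x),\delta)\,x$, we have
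\[
N(x,y_k)\,x=z+m_{y_k}x\in z+J_k\qquad(k<6).
\]
The set $u^{-1}\{j\}$ is a half-open arc of length $1/3$, so it contains $z+J_k$ for some $k$. For this $k$ we have $u(N(x,y_k)\,x)=j$. Since $v$ never vanishes modulo $3$, it follows that $\varphi(x,y_k)\neq j$, a contradiction.
\end{proof}

By the claim, there is $m$ such that $B'=\{y\in B:m_y=m\}$ is dense in some non-empty open set $V$. Let $\lambda$ be given by Lemma~\ref{Lem:walk}(2) for $m$. By \eqref{eq:tail} and Lemma~\ref{Lem:walk}(1), we can choose $x\in A$ with $\lambda<\pi(x)<\delta$ for which $n=f(\pi(x),\delta)+m$ is so large that $\{ny:y\in V\}=\bb T$. Then $\{ny:y\in B'\}$ is dense in $\bb T$, so there are $y,y'\in B'$ with $v(ny)=1$ and $v(ny')=2$. But $N(x,y)=N(x,y')=n$, and hence $\varphi(x,y)\neq\varphi(x,y')$. This is a contradiction.
\end{proof}

Higher dimensions follow by the classical device of recording which coordinate has the largest rank.

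\begin{theorem}\label{Thm:PGbad}
Let $2\leq d<\omega$, and suppose that $Y\subseteq\bb T$ is covered by $\aleph_{d-1}$ nowhere dense sets. Then there is a coloring of $Y^d$ with $3\cdot d!$ colors such that no somewhere dense grid contained in $Y^d$ is monochromatic.
\end{theorem}

\begin{proof}
We argue by induction on $d$. Fix an $\omega_{d-1}$-ranking $\pi$ of $Y$. If $d=2$, take $\varphi$ from Lemma~\ref{Lem:three} and put
\[
c(x,y)=\begin{cases}(0,\varphi(x,y))&\text{if }\pi(x)\leq\pi(y),\\ (1,\varphi(y,x))&\text{if }\pi(y)<\pi(x).\end{cases}
\]
If $c$ were constant on a somewhere dense grid $A\times B$, then $A\times B$ or $B\times A$ would contradict that lemma.

Now let $d>2$. For $\xi<\omega_{d-1}$, the set $Y_\xi=\{y\in Y:\pi(y)\leq\xi\}$ is covered by $\aleph_{d-2}$ nowhere dense sets. The induction hypothesis gives a coloring $c_\xi$ of $(Y_\xi)^{d-1}$ with $3\cdot(d-1)!$ colors and no monochromatic somewhere dense grid. Given $\vec x\in Y^d$, let $i$ be the least index at which $\pi(x_i)$ is maximal, and put
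\[
c(\vec x)=\bigl(i,\,c_{\pi(x_i)}(\langle x_k:k\neq i\rangle)\bigr).
\]
Suppose that $c$ is constant with value $(i,j)$ on a somewhere dense grid $\prod_{k<d}A_k$. Fix $x\in A_i$. Then $A_k\subseteq Y_{\pi(x)}$ for all $k\neq i$, and $c_{\pi(x)}$ is constant on $\prod_{k\neq i}A_k$, a contradiction.
\end{proof}

Taking $Y=\bb T$ proves Theorem~A(1). Its case $d=2$, together with Theorems~\ref{Thm:five} and~\ref{Thm:noncov}, proves Theorem~B.

\subsection{On the principle $\DDF_d$}

We use two tools from \cite{lhz}. The first is a special case of \cite[Proposition~4.3]{lhz}.

\begin{lemma}\label{Lem:sideways}
If some $g\colon(\cantor)^{d-1}\to\omega$ is unbounded on every somewhere-DDF set, then $\DDF_d$ fails for $2$-colorings.
\end{lemma}

\begin{proof}
For $z\in(\cantor)^{d-1}$ and $y\in\cantor$, let $c(z,y)=y(g(z))$. Suppose that $c$ is constant on a set $Z$ that is DDF in $\prod_{i<d}U_i$, and fix $t$ with $[t]\subseteq U_{d-1}$. For each $z$ in the projection of $Z$, the value $y(g(z))$ is constant on a dense subset of $[t]$, so $g(z)<|t|$. Thus $g$ is bounded on a somewhere-DDF set.
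\end{proof}

The second is \cite[Lemma~4.5]{lhz}: for $1\leq n<\omega$, there are $g_n\colon(\omega_n)^{n+1}\to\omega$ and natural numbers $m_k$ $(k<\omega)$ such that $g_n$ takes more than $k$ values on every product of $n+1$ subsets of $\omega_n$ of size $m_k$.

\begin{proof}[Proof of Theorem~A(2)]
The case $d=2$ is the Baire category theorem. Let $n=d-2\geq1$, and suppose that $\covM\leq\aleph_n$. Fix an $\omega_n$-ranking $\pi$ of $\cantor$, and put $g(x_0,\ldots,x_n)=g_n(\pi(x_0),\ldots,\pi(x_n))$. A somewhere dense set meets infinitely many fibers of $\pi$. By Lemma~\ref{Lem:finite}, every somewhere-DDF set therefore contains, for each $k$, a product $\prod_{i\leq n}F_i$ with $|\pi[F_i]|=m_k$ for all $i$. So $g$ is unbounded on every such set, and Lemma~\ref{Lem:sideways} applies.
\end{proof}

Above dimension two, the converses of clauses 1 and 2 of Theorem~A fail. Indeed, Martin's Axiom implies $\covM=\covN=2^{\aleph_0}$ and is consistent with an arbitrarily large continuum, so this follows from the next result.

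\begin{proposition}\label{Prop:MA}
If $\covN=2^{\aleph_0}$, then $\DDF_3$ fails. Hence $\DDF_d$ and $\PG_d$ fail for all $d\geq3$.
\end{proposition}

\begin{proof}
Regard $\cantor$ as a compact group. Let $K_0\subseteq K_1\subseteq\cdots$ be closed nowhere dense sets whose union $K$ has measure one, and let $\preceq$ well-order $\cantor$ in type $2^{\aleph_0}$. By hypothesis, for each $y$ there is $z_y$ such that $x+z_y\in K$ for all $x\preceq y$. For $x\preceq y$, let $g(x,y)=g(y,x)$ be the least $n$ with $x+z_y\in K_n$.

Suppose that $g\leq n$ on a somewhere-DDF set $Z$. If $D$ is somewhere dense, then the open sets $\{z:x+z\notin K_n\}$, for $x\in D$, cover $\cantor$. By compactness, $D$ has a finite subset no translate of which lies in $K_n$. Lemma~\ref{Lem:finite} gives two such finite sets $F_0,F_1$ with $F_0\times F_1\subseteq Z$. Let $y$ be the $\preceq$-largest element of $F_0\cup F_1$, say $y\in F_i$. Then $F_{1-i}+z_y\subseteq K_n$, a contradiction. Now apply Lemma~\ref{Lem:sideways}. The last assertion follows by ignoring all but the first three coordinates.
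\end{proof}

\section{Forcing $\DDF_d$ and $\PG_d$}\label{Sec:forcing}

Let $\bb P$ be the forcing to add $\kappa$ Cohen reals. Its conditions are the finite partial functions from $\kappa$ to $\seq$, with $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $q(\alpha)\supseteq p(\alpha)$ for all $\alpha\in\dom(p)$. Compatible conditions $p,q$ have a greatest lower bound $p\wedge q$. A generic filter $G$ over the ground model $V$ gives reals $x_\alpha\in\baire$ for $\alpha<\kappa$. When $\omega_n\leq\kappa$, we put $Y_n=\{x_\alpha:\alpha<\omega_n\}$.

We treat $\DDF_d$ first, adding one coordinate at a time by means of the following notion.

\begin{definition}
Let $S$ be a set, $Y\subseteq\baire$, and $c\colon S\times Y\to\omega$. A \emph{guide} for $c$ is a map $g\colon S\to\omega\times\seq$ with the following property: if $g$ has constant value $(j,t)$ on a finite non-empty set $F\subseteq S$, then
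\[
\{y\in Y:c(s,y)=j\text{ for all }s\in F\}
\]
is dense in $[t]$.
\end{definition}

\begin{lemma}\label{Lem:guide1}
Every $c\colon S\times\baire\to\omega$ with finite range has a guide.
\end{lemma}

\begin{proof}
The regular open subsets of $\baire$ form a complete Boolean algebra. By Sikorski's extension theorem, there is a Boolean homomorphism $h$ from $\mc P(\baire)$ to this algebra which fixes every clopen set. Put $E_{s,j}=\{y:c(s,y)=j\}$. As $c$ has finite range, for each $s$ we can choose $g(s)=(j,t)$ with $[t]\subseteq h(E_{s,j})$. If $g$ has constant value $(j,t)$ on a finite set $F$ and $t'\supseteq t$, then
\[
h\Bigl([t']\cap\bigcap_{s\in F}E_{s,j}\Bigr)=[t']\neq\emptyset.
\]
Hence $\bigcap_{s\in F}E_{s,j}$ meets $[t']$.
\end{proof}

\begin{lemma}\label{Lem:guide2}
Suppose that $n\geq1$ and $\omega_n\leq\kappa$. In $V[G]$, if $|S|<\aleph_n$, then every $c\colon S\times Y_n\to\omega$ has a guide.
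\end{lemma}

\begin{proof}
We may assume that $S$ is an ordinal below $\omega_n$. Let $\dot c$ be a name for the function $(s,\alpha)\mapsto c(s,x_\alpha)$ on $S\times\omega_n$. In $V$, take a large regular $\theta$ and $M\prec H(\theta)$ with $|M|<\aleph_n$ and $S\cup\{S,\bb P,\dot c\}\subseteq M$. Fix $\delta\in\omega_n\setminus M$. In $V[G]$, choose for each $s\in S$ a condition $q_s\in G$ and $j_s<\omega$ such that $\delta\in\dom(q_s)$ and $q_s\Vdash\dot c(s,\delta)=j_s$. We show that $g(s)=(j_s,q_s(\delta))$ is a guide.

Suppose that $g$ has constant value $(j,t)$ on a finite non-empty set $F$, and fix $t'\supseteq t$. Let $q=\bigwedge_{s\in F}q_s$ and $p=q\restriction M$. Then $q(\delta)=t$ and $p\in M\cap G$. Let $D$ be the set of conditions $r$ for which there is $\alpha\in\dom(r)\cap\omega_n$ such that $r(\alpha)\supseteq t'$ and $r\Vdash\dot c(s,\alpha)=j$ for all $s\in F$. Note that $D\in M$.

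If $r\in M$ and $r\leq p$, then $\dom(r)\subseteq M$. So $r$ is compatible with $q$, and $(r\wedge q)(\delta)=t$. Extending this value to $t'$ gives a member of $D$ below $r$. By elementarity, $D$ is dense below $p$. Hence $G$ meets $D$, which gives $x_\alpha\in Y_n\cap[t']$ with $c(s,x_\alpha)=j$ for all $s\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~A(3)]
Assume that $\kappa\geq\aleph_{d-1}$ and work in $V[G]$. We first make an observation. Suppose that $S\subseteq(\baire)^k$, that $g$ is a guide for $c\colon S\times Y\to\omega$, and that $g$ has constant value $(j,t)$ on a somewhere-DDF set $Z\subseteq S$. Then
\[
\{(z,y)\in Z\times(Y\cap[t]):c(z,y)=j\}
\]
is a somewhere-DDF set on which $c$ is constant.

Let $S_k=Y_1\times\cdots\times Y_k$. We claim that, for $1\leq k\leq d-1$, every coloring of $S_k$ with countably many colors is constant on a somewhere-DDF set. For $k=1$, this is Lemma~\ref{Lem:guide2} with $S$ a singleton. For the step from $k$ to $k+1$, note that $|S_k|=\aleph_k$, so a coloring of $S_k\times Y_{k+1}$ has a guide by Lemma~\ref{Lem:guide2}. The guide is a coloring of $S_k$ with countably many colors, and we apply the induction hypothesis and the observation.

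Finally, given a finite coloring of $(\baire)^d$, its restriction to $S_{d-1}\times\baire$ has a guide by Lemma~\ref{Lem:guide1}. The claim and the observation give a monochromatic somewhere-DDF set.
\end{proof}

For clause 4 we follow the outline of \cite[Section~5]{lhz}, which in turn adapts Harrington's argument. There the conditions are homogenized using the higher-dimensional $\Delta$-systems of \cite{delta}. We use instead a polarized $\Delta$-system lemma, similar to one of Stefanovi\'c \cite{stef2}. Because we retain only countably many indices in each coordinate, each new dimension costs a successor rather than an exponential. In $V$, let
\[
\lambda_0=\aleph_1,\qquad\lambda_i=(2^{\aleph_0})^{+i}\quad(1\leq i<\omega).
\]
By Hausdorff's formula, $\mu^{\aleph_0}<\lambda_i$ whenever $i\geq1$ and $\mu<\lambda_i$.

\begin{lemma}\label{Lem:delta}
Let $1\leq d<\omega$, and let $|\Lambda_i|=\lambda_i$ for $i<d$. Suppose that $q_a\in\bb P$ and $g(a)\in\omega$ for each $a\in\prod_{i<d}\Lambda_i$. Then there are countably infinite sets $A_i\subseteq\Lambda_i$ such that, writing $A=\prod_{i<d}A_i$:
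\begin{enumerate}
\item $g$ is constant on $A$;
\item for each $\xi\in\bigcup_{a\in A}\dom(q_a)$, there are $I_\xi\subseteq d$, $b_\xi\in\prod_{i\in I_\xi}A_i$ and $s_\xi\in\seq$ such that, for all $a\in A$,
\[
\xi\in\dom(q_a)\iff a\restriction I_\xi=b_\xi,
\]
and $q_a(\xi)=s_\xi$ whenever $\xi\in\dom(q_a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $d=1$, use the $\Delta$-system lemma for finite sets, and thin out so that $g$ and the restrictions of the conditions to the root are constant.

For the step from $d$ to $d+1$, apply the induction hypothesis to the families $\langle q_{a^\frown\beta}\rangle_a$ and $\langle g(a^\frown\beta)\rangle_a$, separately for each $\beta\in\Lambda_d$. There are at most $\lambda_{d-1}^{\aleph_0}<\lambda_d$ possibilities for the resulting product $A$ and the constant value of $g$. So these are the same for $\lambda_d$ many $\beta$.

The sets $u_\beta=\bigcup_{a\in A}\dom(q_{a^\frown\beta})$ are countable. By the $\Delta$-system lemma for countable sets \cite[Theorem~II.1.6]{kunen}, we may assume that they form a $\Delta$-system with a countable root $R$. There are at most $2^{\aleph_0}<\lambda_d$ possibilities for $\langle q_{a^\frown\beta}\restriction R:a\in A\rangle$, so we may also assume that this sequence does not depend on $\beta$. Let $A_d$ be any countably infinite set of the remaining $\beta$.

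For $\xi\in R$, the data $I_\xi,b_\xi,s_\xi$ obtained from any one $\beta\in A_d$ work unchanged. Any other relevant $\xi$ lies in $u_\beta$ for exactly one $\beta\in A_d$. In this case, take the data obtained from $\beta$, add $d$ to $I_\xi$, and put $b_\xi(d)=\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~A(4)]
Assume that $\kappa\geq\lambda_{d-1}$, and fix pairwise disjoint sets $\Lambda_i\subseteq\kappa$ with $|\Lambda_i|=\lambda_i$ for $i<d$. Suppose that $p$ forces $\dot c\colon(\baire)^d\to\omega$. For each $a\in\prod_{i<d}\Lambda_i$, choose $q_a\leq p$ whose domain contains every $a(i)$ and which decides $\dot c(\dot x_{a(0)},\ldots,\dot x_{a(d-1)})$. Apply Lemma~\ref{Lem:delta} with $g(a)$ coding the decided value and the sequences $q_a(a(i))$, $i<d$. We obtain $A=\prod_{i<d}A_i$, $j<\omega$ and $t_0,\ldots,t_{d-1}\in\seq$ such that, for all $a\in A$ and $i<d$,
\[
q_a(a(i))=t_i\quad\text{and}\quad q_a\Vdash\dot c(\dot x_{a(0)},\ldots,\dot x_{a(d-1)})=j.
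\]

By a \emph{box} we mean a finite non-empty product $F=\prod_{i<d}F_i\subseteq A$. By Lemma~\ref{Lem:delta}(2), $q_F=\bigcup_{a\in F}q_a$ is a condition. For $i<d$ and $\alpha\in A_i$, let $F[i,\alpha]$ be the box obtained by replacing $F_i$ with $\{\alpha\}$.

\begin{claim}
Let $F$ be a box, $i<d$, $t\supseteq t_i$ and $r\leq q_F$. Then there are $\alpha\in A_i$ and $r'\leq r$ such that $r'\leq q_{F[i,\alpha]}$ and $r'(\alpha)=t$.
\end{claim}

\begin{proof}
Since $A_i$ is infinite, we can choose $\alpha\in A_i\setminus\dom(r)$ which differs from $b_\xi(i)$ for every $\xi\in\dom(r)$ for which $b_\xi(i)$ is defined. Suppose that $\xi\in\dom(r)\cap\dom(q_a)$ for some $a\in F[i,\alpha]$. Then $i\notin I_\xi$, as otherwise $b_\xi(i)=a(i)=\alpha$. Replacing $a(i)$ by an element of $F_i$ thus gives $a'\in F$ with $\xi\in\dom(q_{a'})$. Therefore $r(\xi)\supseteq s_\xi=q_a(\xi)$. It follows that $r$ is compatible with $q_{F[i,\alpha]}$. Their greatest lower bound takes the value $t_i$ at $\alpha$, and we extend this value to $t$.
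\end{proof}

Fix $a^0\in A$, and let $G$ be generic with $q_{a^0}\in G$. By the claim and genericity, if $q_F\in G$, $i<d$ and $t\supseteq t_i$, then there is $\alpha\in A_i$ with $x_\alpha\in[t]$ and $q_{F[i,\alpha]}\in G$. Adding $\alpha$ to $F_i$ gives a box $F'\supseteq F$ with $q_{F'}\in G$.

In $V[G]$, start from the box $\{a^0\}$ and perform this step for each of the countably many pairs $(i,t)$ in turn. The union of the resulting boxes is a product $\prod_{i<d}B_i$ with $q_a\in G$ for each of its elements $a$. Each set $\{x_\alpha:\alpha\in B_i\}$ is dense in $[t_i]$, and the coloring has constant value $j$ on the product of these sets. As $q_{a^0}\leq p$ and $p$ was arbitrary, $\bb P$ forces $\PG_d(\aleph_0)$.
\end{proof}

\begin{corollary}\label{Cor:cohen}
Let $2\leq d<\omega$, and add $\kappa$ Cohen reals to a model of $\CH$. In the extension, each of $\PG_d$, $\PG_d(\aleph_0)$ and $\DDF_{d+1}$ holds if and only if $\kappa\geq\aleph_d$.
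\end{corollary}

\begin{proof}
If $\kappa\geq\aleph_d$, apply clauses 3 and 4 of Theorem~A. Otherwise $2^{\aleph_0}\leq\aleph_{d-1}$ in the extension, and clauses 1 and 2 apply.
\end{proof}

Unlike clause 3, clause 4 has to take the ground model into account. Todor\v{c}evi\'c \cite{remarks} showed that, if Chang's Conjecture fails, then a ccc forcing adds a function $g\colon\omega_2\times\omega_2\to\omega$ that is not constant on any product of two infinite sets. This gives the following.

\begin{proposition}\label{Prop:separate}
It is consistent that, for every $2\leq d<\omega$, $\PG_d(\aleph_0)$ fails after adding $\aleph_d$ Cohen reals. In particular, $\PG_2$ does not imply $\PG_2(\aleph_0)$.
\end{proposition}

\begin{proof}
Start with a function $g$ as above. After forcing with $\mathrm{Add}(\omega_2,1)$, which adds no $\omega_1$-sequences, we may assume that $2^{\aleph_0}\leq\aleph_2$. Recording the largest coordinate, as in the proof of Theorem~\ref{Thm:PGbad}, gives for each $d\geq2$ a coloring of $(\omega_d)^d$ with countably many colors that is not constant on any product of $d$ infinite sets. This property says that the tree of strictly increasing finite sequences of monochromatic products $F_0\times\cdots\times F_{d-1}$, with all $|F_i|=n+1$ at step $n$, is well-founded. It therefore persists in all forcing extensions. After adding $\aleph_d$ Cohen reals we have $2^{\aleph_0}=\aleph_d$, so the coloring refutes $\PG_d(\aleph_0)$. For $d=2$, the extension satisfies $\nonM=\aleph_1<\covM$, and $\PG_2$ holds by Theorem~\ref{Thm:noncov}.
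\end{proof}

\section{$\PG_d$ and the meager ideal}\label{Sec:questions}

Theorem~A gives the optimal lower bounds on $\covM$, and Proposition~\ref{Prop:MA} shows that no such bound is sufficient when $d\geq3$. In dimension two, our results leave undecided the case $\aleph_1<\covM\leq\nonM$.

\begin{question}
Is $\PG_2$ equivalent to $\covM>\aleph_1$? Does it follow from Martin's Axiom together with $\neg\CH$?
\end{question}

The number of colors in Theorem~A(1) is optimal for $d=2$. We have not shown this in any higher dimension.

\begin{question}
For $d\geq3$, what is the least $r$ such that $\PG_d(r)$ implies $\covM\geq\aleph_d$?
\end{question}

\begin{thebibliography}{99}

\bibitem{bj}
T.~Bartoszy\'nski and H.~Judah, \emph{Set theory: on the structure of the real line}, A K Peters, Wellesley, MA, 1995.

\bibitem{hl}
J.~D. Halpern and H.~L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.

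\bibitem{inamdar}
T.~Inamdar, \emph{A Ramsey theorem for the reals} (2024), arXiv:2405.18431.

\bibitem{kunen}
K.~Kunen, \emph{Set theory: an introduction to independence proofs}, North-Holland, Amsterdam, 1980.

\bibitem{delta}
C.~Lambie-Hanson, \emph{Higher-dimensional Delta-systems} (2020), arXiv:2006.01086.

\bibitem{lhz}
C.~Lambie-Hanson and A.~Zucker, \emph{Polish space partition principles and the Halpern-L\"auchli theorem} (2022), arXiv:2209.04859.

\bibitem{rt}
D.~Raghavan and S.~Todor\v{c}evi\'c, \emph{Proof of a conjecture of Galvin}, Forum Math. Pi \textbf{8} (2020), e15.

\bibitem{stef1}
N.~Stefanovi\'c, \emph{Alternatives to the Halpern-L\"auchli theorem}, Ann. Pure Appl. Logic \textbf{174} (2023), no.~9, 103313.

\bibitem{stef2}
N.~Stefanovi\'c, \emph{The coloring principle for the product of Polish spaces and the Halpern and L\"auchli's theorem} (2022), arXiv:2209.07768.

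\bibitem{walks}
S.~Todor\v{c}evi\'c, \emph{Partitioning pairs of countable ordinals}, Acta Math. \textbf{159} (1987), 261--294.

\bibitem{remarks}
S.~Todor\v{c}evi\'c, \emph{Remarks on Martin's axiom and the continuum hypothesis}, Canad. J. Math. \textbf{43} (1991), 832--851.

\bibitem{tf}
S.~Todor\v{c}evi\'c and I.~Farah, \emph{Some applications of the method of forcing}, Yenisei, Moscow, 1995.

\bibitem{hl2d}
A.~Zucker, \emph{A new proof of the 2-dimensional Halpern-L\"auchli theorem} (2017), unpublished note.

\end{thebibliography}

\end{document}
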